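\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ci}{({\bf ci})}
\newcommand{\gor}{({\bf gor})}
\newcommand{\te}{({\bf te})}
\newcommand{\ee}{({\bf ee})}
\newcommand{\gap}{({\bf gap})}
\newcommand{\ab}{({\bf ab})}

\newtheorem*{Theorem}{Theorem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
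\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{Auslander's Conjecture and the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Auslander's conjecture on the vanishing of cohomology fails over every field, finite fields included, for a commutative monomial algebra of dimension nine. Over this algebra the vanishing of Ext is undecidable. Among Gorenstein local rings with $\fm^4=0$, where Jorgensen and \c Sega found the first counterexamples, we prove that a counterexample with residue field $k$ exists if and only if $k$ is not algebraic over a finite field. We also obtain AB rings with arbitrarily long gaps in cohomology, and prove the Auslander--Reiten conjecture for Gorenstein local rings with $\fm^4=0$ that contain a field.
\end{abstract}

\maketitle

\section*{Introduction}

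This paper examines how the failure of a conjecture of Auslander depends on the ground field. Local rings are commutative and Noetherian, and all modules are finitely generated.

An Artin algebra $\Lambda$ satisfies \emph{Auslander's Conjecture} \cite[p.~795]{Au} if each module $M$ admits a bound $n_M$ with the following property: whenever $\Ext^i_\Lambda(M,N)$ vanishes for $i\gg0$, it vanishes for $i\ge n_M$.

Jorgensen and \c Sega \cite{JS} disproved the conjecture over every field that is \emph{not algebraic over a finite field}. They found a commutative selfinjective Koszul algebra with Hilbert series $1+5t+5t^2+t^3$, a module $M$, and modules $N_q$ for which $\Ext^i(M,N_q)$ is nonzero exactly when $i=0,q-1,q$. They also gave a non-Gorenstein example with $\fm^3=0$. Both rely on a scalar of infinite multiplicative order. So do the later examples in \cite{JS2,Sm,LN}, and the recent noncommutative counterexamples to the finitistic dimension and Auslander--Reiten conjectures \cite{O1,O2} are also built over fields that contain such a scalar. We have found no counterexample over a finite field in the literature.

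Part (1) of our main theorem removes the hypothesis on the field, using a ring with $\fm^3=0$. Part (2) shows that in the selfinjective theorem of \cite{JS} the hypothesis is necessary as well as sufficient. Part (3) bears on a question asked at the end of that paper.

\begin{Theorem}
Let $k$ be any field, and set
\begin{gather*}
R=k[x_0,x_1,y_0,y_1]/\big((x_0,x_1)^2+(y_0,y_1)^2\big),\qquad M=R/(x_0-y_0,\,x_1-y_1),\\
C=k[u,v,x,y,z]/(u^2,\ v^2,\ z^2,\ ux,\ vy,\ xy,\ xz,\ yz,\ x^2-uz,\ y^2-vz).
\end{gather*}
\begin{enumerate}[\quad\rm(1)]
\item The algebra $R$ is Koszul with Hilbert series $1+4t+4t^2$, and $M$ has a linear resolution. For every $q>0$ there is a graded $R$-module $N_q$ of length $6q$ such that
\[
\Ext^i_R(M,N_q)\ne0\iff i\in\{0,\ q-1,\ q\}.
\]
Moreover, no algorithm decides, for an $R$-module $N$ given by integer matrices, whether $\Ext^i_R(M,N)=0$ for all $i>0$, or whether this holds for all $i\gg0$.

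\item The algebra $C$ is selfinjective and Koszul with Hilbert series $1+5t+5t^2+t^3$, and the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item The field $k$ is algebraic over a finite field.
\item Over every Gorenstein local ring $(A,\fm,k)$ with $\fm^4=0$, if $\Ext^i_A(X,Y)=0$ for all $i\gg0$, then $\Ext^i_A(X,Y)=0$ for all $i>0$.
\item The algebra $C$ satisfies Auslander's Conjecture.
\end{enumerate}

\item There are $C$-modules $X$, $Y$ for which arbitrarily many consecutive groups $\Ext^i_C(X,Y)$ vanish between two nonzero ones.
\end{enumerate}
\end{Theorem}

For (1) we identify the complex that computes $\Tor^R(M,N)$, for suitable $N$, with the transition matrix of a machine running on a circular tape. The homological degree is the length of the tape, and a machine that moves in both directions can measure this length. Roos \cite{Ro} used the same ring $R$ to produce irrational Poincar\'e series, and undecidability results for such series go back to Anick \cite{An}.

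Part (2) comes from a result valid for every residue field: if $\Tor_i^A(X,Y)=0$ for $i\gg0$ over a Gorenstein local ring with $\fm^4=0$, then $X$ or $Y$ has bounded Betti numbers. No grading or genericity is assumed. The proof counts lengths, in the manner of the work of Huneke, \c Sega and Vraciu \cite{HSV} on rings with $\fm^3=0$. The result also yields the Auslander--Reiten conjecture for these rings when they contain a field. Earlier cases, including generic graded Gorenstein algebras of socle degree three, are in \cite{HSV,S2}.

Parts (2) and (3) together show that the AB rings of Huneke and Jorgensen \cite{HJ} need not have finite Ext-gap. One case is left open: $R$ is not Gorenstein, and we do not know whether an Artinian Gorenstein ring with $\fm^4\ne0$ and finite residue field can violate Auslander's Conjecture.

Section \ref{positive} contains the positive results. Section \ref{constructions} sets up the rings and modules and computes their cohomology. In Section \ref{patterns} we produce the vanishing patterns and finish the proof of the main theorem. Section \ref{classes} draws consequences for classes of Gorenstein rings.

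\section{Gorenstein rings with $\fm^4=0$}\label{positive}

Throughout this section $(A,\fm,k)$ is a Gorenstein local ring with $\fm^4=0$, and $e=\edim A$. For an $A$-module $X$ we write $\lambda(X)$ for its length, $\Omega^iX$ for its $i$th syzygy, and $b_i(X)$ for its $i$th Betti number. We set $\curv X=\limsup_i b_i(X)^{1/i}$.

\begin{theorem}\label{bounded}
If $\Tor_i^A(M,N)=0$ for all $i\gg0$, then $M$ or $N$ has bounded Betti numbers.
\end{theorem}

\begin{corollary}\label{AB}
Assume that $k$ is algebraic over a finite field. If $\Ext^i_A(M,N)=0$ for all $i\gg0$, then $\Ext^i_A(M,N)=0$ for all $i>0$.
\end{corollary}

\begin{corollary}\label{ARC}
Assume that $A$ contains a field. If $\Ext^i_A(M,M)=0$ for $i=1$ and for all $i\gg0$, then $M$ is free.
\end{corollary}

\begin{chunk}\label{facts}
Since $A$ is selfinjective, $(-)^*=\Hom_A(-,A)$ is an exact duality, and
\[
\Ext^i_A(M,N)^*\cong\Tor_i^A(M,N^*).
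\]
Also, $\Omega$ is an autoequivalence of the stable module category. In particular, if $\Omega^aX\cong\Omega^{a+p}X$ for some $a$, then $X$ and $\Omega^pX$ are isomorphic up to free summands.

The ideal $\fm^2$ lies in $(0:\fm^2)\cong(A/\fm^2)^*$. Hence
\begin{equation}\label{length}
\lambda(\fm^2)\le e+1\qquad\text{and}\qquad\lambda(A)\le 2e+2.
\end{equation}
\end{chunk}

\begin{chunk}\label{setup}
Suppose that Theorem \ref{bounded} fails for $M$ and $N$. Passing to syzygies, we may assume that $\Tor_n^A(M,N)=0$ for all $n>0$, and that $\Soc A$ annihilates $M$ and $N$. The next three lemmas refer to this situation.

Let $F$ and $G$ be minimal free resolutions of $M$ and $N$, with ranks $b_i$ and $c_j$. Put
\[
M_i=\Omega^iM,\qquad N_j=\Omega^jN,\qquad T_{i,j}=M_i\otimes_AN_j.
\]
Then $\Soc F_i\subseteq M_{i+1}\subseteq\fm F_i$, and similarly for $N$. As $\Tor_1^A(M_i,N_j)=0$, we have exact sequences
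\begin{gather}
0\to T_{i+1,j}\to F_i\otimes_AN_j\to T_{i,j}\to0,\label{row}\\
0\to T_{i,j+1}\to M_i\otimes_AG_j\to T_{i,j}\to0.\label{column}
\end{gather}
For $i\ge1$ the module $\fm^2M_i$ lies in $\fm^3F_{i-1}\subseteq\Soc F_{i-1}$. We set
\[
q_i=\lambda(\Soc F_{i-1}/\fm^2M_i)\qquad\text{and}\qquad\beta_n=b_n(k).
\]
\end{chunk}

\begin{lemma}\label{upper}
One has $(1+\curv M)(1+\curv N)\le2e+2$.
\end{lemma}

\begin{proof}
The module $T_{i,j}$ needs $b_ic_j$ generators, so its length is at least $b_ic_j$. By \eqref{row},
\begin{align*}
\lambda(A)b_ic_j&=b_i\lambda(N_j)+b_i\lambda(N_{j+1})\\
&=\lambda(T_{i,j})+\lambda(T_{i+1,j})+\lambda(T_{i,j+1})+\lambda(T_{i+1,j+1})\\
&\ge(b_i+b_{i+1})(c_j+c_{j+1}).
\end{align*}
Thus $(1+b_{i+1}/b_i)(1+c_{j+1}/c_j)\le2e+2$ for all $i$ and $j$. It remains to note that $\curv M\le\sup_i b_{i+1}/b_i$, and likewise for $N$.
\end{proof}

\begin{lemma}\label{recursion}
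For $i\ge2$ one has $b_{i+1}-eb_i+eb_{i-1}-b_{i-2}\ge-q_i-q_{i-1}$.
\end{lemma}

\begin{proof}
Set $h=\lambda(\fm^2)$. For $i\ge1$ the module $\fm M_{i+1}$ lies in the kernel of the surjection $\fm^2F_i\to\fm^2M_i$, whose target has length $b_{i-1}-q_i$. Therefore
\[
\lambda(M_{i+1})\le b_{i+1}+hb_i-b_{i-1}+q_i.
\]
Add this to the same inequality for $i-1$, and use $\lambda(M_{i+1})+\lambda(M_i)=(1+e+h)b_i$. The result is
\[
0\le b_{i+1}-eb_i+(h-1)b_{i-1}-b_{i-2}+q_i+q_{i-1}.
\]
Finally, $h-1\le e$ by \eqref{length}.
\end{proof}

The main point is that the error terms $q_i$ are small, because they force copies of $k$ to split off from $T_{i,j}$.

\begin{lemma}\label{error}
For $i\ge1$ one has $q_i\beta_{i-1}\le b_0+\dots+b_{i-1}$.
\end{lemma}

\begin{proof}
Since the $c_j$ are unbounded, we can choose $j\ge i$ with $c_{j-1}=\max\{c_0,\dots,c_{j-1}\}$. By \eqref{row} and \eqref{column} there are inclusions
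\[
T_{i,j}\subseteq M_i\otimes_AG_{j-1}\subseteq F_{i-1}\otimes_AG_{j-1}.
\]
Let $Z=(\Soc F_{i-1})\otimes_AG_{j-1}$ be the socle of the last module. It lies in $M_i\otimes_AG_{j-1}$. Its image in $T_{i,j-1}\subseteq F_{i-1}\otimes_AN_{j-1}$ is zero, because $\Soc A$ annihilates $N_{j-1}$. Hence $Z\subseteq T_{i,j}$ by \eqref{column}. On the other hand, $N_j\subseteq\fm G_{j-1}$ gives
\[
\fm T_{i,j}\subseteq\fm^2M_i\otimes_AG_{j-1}\subseteq Z,
\]
and the second inclusion has colength $q_ic_{j-1}$. Socle elements that are linearly independent modulo $\fm T_{i,j}$ span a direct summand. So $T_{i,j}$ has a direct summand isomorphic to $k^{q_ic_{j-1}}$.

Write $\mu^n(X)=\rank_k\Ext^n_A(k,X)$. As $\mu^n(k)=\beta_n$, we get
\[
q_ic_{j-1}\beta_{i-1}\le\mu^{i-1}(T_{i,j}).
\]
The sequences \eqref{row} give $\mu^a(T_{a+1,j})\le b_a\mu^a(N_j)+\mu^{a-1}(T_{a,j})$ for $a\ge0$, where $\mu^{-1}=0$. Consequently,
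\[
\mu^{i-1}(T_{i,j})\le\sum_{a=0}^{i-1}b_a\mu^a(N_j).
\]
The exact sequence $0\to N_j\to G_{j-1}\to\dots\to G_0$ is the beginning of an injective resolution. Thus $\mu^a(N_j)\le c_{j-1-a}\le c_{j-1}$ for $0\le a<j$. Combine these inequalities and divide by $c_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{bounded}}]
Assume first that $e\le3$. By \cite[2.3]{S}, over a Gorenstein ring of codimension at most $4$ with no embedded deformation, eventual vanishing of Tor forces one of the modules to have finite projective dimension. So we may assume that $A$ has an embedded deformation. That deformation is Gorenstein of codimension at most $2$, hence $A$ is a complete intersection. By \cite[5.7, 6.1]{AB} the complexities of $M$ and $N$ then add up to at most $e$. One of them is at most $1$, which means that the Betti numbers of that module are bounded.

Now let $e\ge4$, and suppose that we are in the situation of \ref{setup}. An Artinian complete intersection of embedding dimension $e$ has length at least $2^e>2e+2$, so $A$ is not one. By \cite[8.2.2]{Av}, this implies that $\theta=\curv k$ is larger than $1$. Since
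\[
\beta_{m+n}\le\lambda(\Omega^nk)\beta_m\le\lambda(A)\beta_m\beta_n,
\]
Fekete's lemma shows that $\beta_n^{1/n}$ converges to $\theta$.

Let $\xi>1$ be defined by $\xi+\xi^{-1}=e-1$, and note that $\xi>2$. We claim that $\gamma=\curv M$ is at least $\xi$.

Suppose that $\gamma<\xi$. As $\gamma\ge1$, we can choose $\rho\ne1$ with
\[
\max\{\gamma/\theta,\ \xi^{-1}\}<\rho<\gamma.
\]
By Lemma \ref{error} the numbers $\varepsilon_i=q_i+q_{i-1}$ satisfy $\varepsilon_i=O(\rho^i)$. Set $\delta_i=b_i-b_{i-1}$ and $u_i=\delta_i-\xi^{-1}\delta_{i-1}$. Lemma \ref{recursion} says that $u_{i+1}-\xi u_i\ge-\varepsilon_i$. Iterating, we obtain
\[
u_i\le\xi^{-r}u_{i+r}+\sum_{s=0}^{r-1}\xi^{-s-1}\varepsilon_{i+s}\qquad\text{for all }r>0.
\]
The first term tends to $0$ as $r\to\infty$, because $\gamma<\xi$. Since $\rho<\xi$, there is therefore a constant $\kappa$ with $u_i\le\kappa\rho^i$ for all $i\ge2$. Thus $\delta_i\le\xi^{-1}\delta_{i-1}+\kappa\rho^i$. Since $\rho>\xi^{-1}$, induction gives $\delta_i\le\kappa'\rho^i$ for some constant $\kappa'>0$. If $\rho<1$, the $b_i$ are bounded. If $\rho>1$, then $\gamma\le\rho$. Both conclusions are false, so the claim holds.

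By symmetry, $\curv N\ge\xi$ as well. Lemma \ref{upper} now yields
\[
(1+\xi)^2\le2e+2=2(1+\xi)(1+\xi^{-1}).
\]
This forces $\xi\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{AB}}]
We first show that a module $X$ with bounded Betti numbers satisfies $\Omega^aX\cong\Omega^{a+p}X$ for some $a$ and some $p>0$.

The field $k$ is perfect, so by Cohen's structure theorem $A$ is a quotient of $W[t_1,\dots,t_e]/(t_1,\dots,t_e)^4$, where $W=W_n(k)$ is a ring of truncated Witt vectors. The ring $W$ is the union of the finite subrings $W_n(k_0)$, with $k_0\subseteq k$ a finite field, and it is flat over each of them. Presentations of $A$ and $X$ involve finitely many coefficients. Hence there are a finite local ring $A_0$, a flat local homomorphism $A_0\to A$, and an $A_0$-module $X_0$ with $X\cong X_0\otimes_{A_0}A$. Minimal resolutions are preserved by this base change. The syzygies of $X_0$ therefore have bounded cardinality, and two of them are isomorphic. The same then holds for $X$.

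By \ref{facts} we have $\Tor_i^A(M,N^*)=0$ for $i\gg0$. By Theorem \ref{bounded} and the preceding paragraph, one of $M$ and $N^*$ is isomorphic to its $p$th syzygy up to free summands, for some $p>0$. Thus $\Tor_i^A(M,N^*)\cong\Tor_{i+p}^A(M,N^*)$ for all $i>0$, and all these modules vanish.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{ARC}}]
Choosing a coefficient field and extending scalars, we may assume that $A$ is a finite dimensional algebra over an algebraically closed field. By \ref{facts} and Theorem \ref{bounded}, one of $M$ and $M^*$ has bounded Betti numbers. Since $\Ext^i_A(M^*,M^*)\cong\Ext^i_A(M,M)$, we may assume that it is $M$.

The rest is a standard argument. The syzygies of $M$ have bounded dimension and satisfy $\Ext^1_A(\Omega^iM,\Omega^iM)=0$. By Voigt's lemma \cite[\S1]{Ga}, a module without self-extensions has an open orbit in the module variety, so there are only finitely many such modules of each dimension. Hence $M$ is stably isomorphic to $\Omega^pM$ for some $p>0$. Its stable endomorphism ring is then isomorphic to $\Ext^{np}_A(M,M)$ for every $n>0$. This ring is therefore zero, and $M$ is free.
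\end{proof}

\section{Constructions}\label{constructions}

From now on $k$ is an arbitrary field, and $R$, $M$ and $C$ are as in the main theorem.

\medskip
\noindent{\bf The ring $R$ and the module $M$.}

\begin{chunk}\label{bar}
Set $S=k[x_0,x_1]/(x_0,x_1)^2$. Then $R=S\otimes_kS$, and $M$ is $S$ viewed as a bimodule over itself. The ring $R$ has Hilbert series $(1+2t)^2$, and it is Koszul because its relations are quadratic monomials; see \cite{F}.

The normalized bar resolution of $S$ is a linear free resolution $F$ of $M$ over $R$. The module $F_n$ has a basis $[w]$ indexed by the words $w=w_1\cdots w_n\in\{0,1\}^n$. The inner terms of the bar differential vanish, so
\begin{equation}\label{differential}
\partial[w_1\cdots w_n]=x_{w_1}[w_2\cdots w_n]+(-1)^ny_{w_n}[w_1\cdots w_{n-1}].
\end{equation}
\end{chunk}

\medskip
\noindent{\bf Automata and their modules.}

\begin{chunk}\label{automaton}
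An \emph{automaton} consists of a nonempty finite set of states $H=H_+\sqcup H_-$ and a partially defined map $\delta\colon H\times\{0,1\}\to H\times\{0,1\}$. A \emph{configuration on $n$ cells}, for $n\ge1$, is a pair $c=(h,w)\in H\times\{0,1\}^n$.

Write $w=aw'$ if $h\in H_+$, and $w=w'a$ if $h\in H_-$, where $a$ is a letter. If $\delta(h,a)=(h',b)$, then the \emph{successor} of $c$ is
\[
c'=(h',w'b)\ \text{ if }h'\in H_+,\qquad c'=(h',bw')\ \text{ if }h'\in H_-.
\]
If $\delta(h,a)$ is undefined, then $c$ has no successor, and we say that the automaton stops.

This describes a Turing machine on a circular tape of $n$ cells. The head sits between two cells, and $w$ is the tape read rightwards from the head. States in $H_+$ move right and states in $H_-$ move left. In one step the head enters a cell, replaces $a$ by $b$, and leaves in the direction of its new state.

A \emph{cycle} is a periodic orbit of the map $c\mapsto c'$. Its \emph{drift} is the number of its configurations with state in $H_+$ minus the number with state in $H_-$. This is the net displacement of the head over one period.
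\end{chunk}

\begin{chunk}\label{module}
Fix an automaton, a nonzero finite dimensional commutative $k$-algebra $K$, and a unit $\omega\in K$. Let $U_0$ be the free $K$-module with basis $\{e_h\}_{h\in H}$. Let $U_1$ be the free $K$-module with basis $\{f_{h,a}\}_{(h,a)\in H\times\{0,1\}}$. We let the variables of $R$ act $K$-linearly on $U=U_0\oplus U_1$. They annihilate $U_1$, and
\begin{alignat*}{3}
y_ae_h&=\omega f_{h,a},&\qquad x_ae_h&=-f_{\delta(h,a)}&\qquad&\text{for }h\in H_+,\\
x_ae_h&=f_{h,a},&\qquad y_ae_h&=-\omega f_{\delta(h,a)}&&\text{for }h\in H_-.
\end{alignat*}
Here $f_{\delta(h,a)}=0$ when $\delta(h,a)$ is undefined. Any product of two variables acts as zero, so $U$ is a graded $R$-module. We call $N=\Hom_k(U,k)$ the \emph{module of the automaton}.
\end{chunk}

\begin{lemma}\label{cycles}
In the situation of {\rm\ref{module}}, let $\Sigma$ be the set of $n\ge1$ for which some cycle on $n$ cells has a drift $d$ such that $1-((-1)^n\omega)^d$ is not a unit of $K$. For $i>0$ one has
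\[
\Ext^i_R(M,N)\ne0\iff i\in\Sigma\ \text{ or }\ i+1\in\Sigma.
\]
\end{lemma}

\begin{proof}
The module $\Ext^i_R(M,N)$ is the $k$-dual of $\Tor_i^R(M,U)$. The complex $F\otimes_RU$ is the direct sum of $U_0$, in degree $0$, and the two-term complexes
\[
D_n\colon\bigoplus_{|w|=n}U_0[w]\longrightarrow\bigoplus_{|w|=n-1}U_1[w]\qquad(n\ge1).
\]
Thus $\Tor_i^R(M,U)=\Ker D_i\oplus\Coker D_{i+1}$ for $i>0$.

For a configuration $c=(h,w)$ on $n$ cells, put $e_c=e_h[w]$ and
\[
f_c=\begin{cases}f_{h,w_n}[w_1\cdots w_{n-1}]&\text{if }h\in H_+,\\ f_{h,w_1}[w_2\cdots w_n]&\text{if }h\in H_-.\end{cases}
\]
The $e_c$ and the $f_c$ are $K$-bases of the source and the target of $D_n$. Set $\tau=(-1)^n\omega$. Formula \eqref{differential} gives
\[
D_n(e_c)=\begin{cases}\tau(f_c-\tau^{-1}f_{c'})&\text{if }h\in H_+,\\ f_c-\tau f_{c'}&\text{if }h\in H_-,\end{cases}
\]
where $f_{c'}=0$ if $c$ has no successor. Each configuration has at most one successor, so distinct cycles are disjoint. Expanding the determinant, we find that $\det D_n$ is a unit multiple of $\prod(1-\tau^{-d})$, the product being over the cycles on $n$ cells, with $d$ the drift. Hence $D_n$ is bijective exactly when $n\notin\Sigma$. When it is not bijective, its kernel and cokernel are both nonzero, since they have the same dimension over $k$.
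\end{proof}

\medskip
\noindent{\bf The ring $C$ and the modules $L_\beta$.}

The ring $C$ is a variant of the rings of Gasharov and Peeva \cite{GP}, and the complexes below are modelled on those of \cite[\S2]{JS}. The difference is that the parameter occurs only in the modules. It can thus be taken in an extension field without changing the ring.

\begin{chunk}\label{ringC}
Use the lexicographic order with $x>y>u>v>z$. The monomials not divisible by the leading term of a defining quadric of $C$ are
\[
1;\qquad u,\ v,\ z,\ x,\ y;\qquad vz,\ uz,\ uv,\ vx,\ uy;\qquad uvz.
\]
They span $C$. Let $\varphi$ be the linear functional on cubic forms that takes the value $1$ on $uvz$, $vx^2$ and $uy^2$, and $0$ on all other monomials. It vanishes on the cubics in the defining ideal. Under the pairing $(a,b)\mapsto\varphi(ab)$, the five linear monomials listed above are dual, in order, to the five quadratic ones.

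It follows that the twelve monomials form a basis of $C$, and that $uvz$ spans the socle. So $C$ is selfinjective with Hilbert series $1+5t+5t^2+t^3$. The defining quadrics form a Gr\"obner basis, hence $C$ is Koszul; see \cite{F}.
\end{chunk}

\begin{lemma}\label{exact}
For every nonzero $\beta\in k$, the maps $d_i\colon C^2\to C^2$ given by
\[
d_i=\begin{pmatrix}v+(-1)^iu&\beta^ix\\ y&(-1)^iu-\beta v\end{pmatrix}\qquad(i\ge1)
\]
form a minimal free resolution of $L_\beta=\Coker d_1$.
\end{lemma}

\begin{proof}
The relations $u^2=v^2=ux=vy=xy=0$ give $d_id_{i+1}=0$. Let $f$ and $g$ be the columns of $d_i$, and set $\epsilon=(-1)^i$. Besides $f$ and $g$, the image of $d_i$ contains
\begin{alignat*}{2}
xf&=(vx,\,0),&\qquad xg&=(\beta^iuz,\,-\beta vx),\\
vf&=(\epsilon uv,\,0),&ug&=(0,\,-\beta uv),\\
yf&=(\epsilon uy,\,vz),&yg&=(0,\,\epsilon uy),\\
zf&=(vz+\epsilon uz,\,0),&zg&=(0,\,\epsilon uz-\beta vz),\\
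x^2f&=(uvz,\,0),&y^2g&=(0,\,\epsilon uvz).
\end{alignat*}
These twelve elements are linearly independent over $k$. So every $d_i$ has rank at least $12$ on a space of dimension $24$, which forces $\Ker d_i=d_{i+1}(C^2)$.
\end{proof}

\section{Patterns of nonvanishing}\label{patterns}

The first two propositions, with \ref{bar}, give part (1) of the main theorem. The third supplies what remains of parts (2) and (3).

\begin{proposition}\label{pair}
For each $q>0$ there is a graded $R$-module $N_q$ of length $6q$ such that $\Ext^i_R(M,N_q)\ne0$ exactly when $i\in\{0,q-1,q\}$.
\end{proposition}

\begin{proposition}\label{halting}
From a two-counter machine $P$ one can effectively construct graded $R$-modules $N_P$ and $N'_P$, given by integer matrices, with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item If $P$ does not halt, then $\Ext^i_R(M,N_P)=0=\Ext^i_R(M,N'_P)$ for all $i>0$.
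\item If $P$ halts, then there is an integer $n>1$, larger than its running time, such that for $i>0$ one has
\begin{align*}
\Ext^i_R(M,N_P)\ne0&\iff i\in\{n-1,n\},\\
\Ext^i_R(M,N'_P)\ne0&\iff i\ge n-1.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proposition}\label{overC}
For $\gamma\in k$ set $T_\gamma=C/(v,\,z,\,y-u,\,x-\gamma u)$. For $i>0$ and $\beta\ne0$ one has
\[
\Ext^i_C(L_\beta,T_\gamma)\ne0\iff\beta^i\gamma=1\ \text{ or }\ \beta^{i+1}\gamma=1.
\]
\end{proposition}

\begin{remark}
The machines in Proposition \ref{halting} start with empty counters, and their halting problem is undecidable \cite[Chapter 14]{Mi}. This gives the last assertion in part (1) of the main theorem. It also shows that Auslander's Conjecture for $M$ stays false if the bound is allowed to be a computable function of the length of $N$. Indeed, such a bound for $N_P$ would bound the running time of $P$.
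\end{remark}

\begin{remark}
By \cite[1.1]{JS}, Auslander's Conjecture holds for local rings with $\fm^2=0$, and for those with $\fm^3=0$ whose embedding dimension is at most $3$ or whose length is at most $7$. Thus $R$ has the least possible Loewy length and, subject to this, the least possible embedding dimension. Its length is $9$. We do not know whether length $8$, which is attained in \cite{JS}, is possible over a finite field.
\end{remark}

\begin{proof}[Proof of Proposition {\rm\ref{pair}}]
We adapt the solution of the folklore puzzle of counting the cars of a circular train by switching their lights. Let $H_+=\{1,\dots,q\}$ and $H_-=\{q+1,\dots,2q\}$. Define
\[
\delta(2q,0)=(1,1),\qquad\delta(q,1)=(q+1,0),\qquad\delta(h,0)=(h+1,0)\quad\text{for }h\ne q,2q,
\]
and leave $\delta$ undefined elsewhere. Let $N_q$ be the module of this automaton for $K=k$ and $\omega=1$. It has length $2q+4q$.

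The states are visited in cyclic order. Every cycle therefore consists of complete rounds of $2q$ steps, and has drift $0$. Consider a round on $n$ cells that begins in state $2q$. Number the cells modulo $n$, so that the head first enters cell $0$. The automaton then does the following, and stops if a requirement is not met.
\begin{enumerate}[\quad(i)]
\item It requires a $0$ in cell $0$, and replaces it by $1$.
\item Moving right, it requires zeros in cells $1,\dots,q-1$.
\item It requires a $1$ in cell $q$, and replaces it by $0$.
\item Moving left, it requires zeros in cells $q-1,\dots,1$.
\end{enumerate}
The next round begins at cell $0$ again.

If $n<q$, then step (ii) meets the $1$ just written in cell $0$. If $n>q$, then that $1$ is not erased, so step (i) of the next round fails. If $n=q$, then a round started on the blank tape is completed and restores the blank tape. Hence $\Sigma=\{q\}$, and Lemma \ref{cycles} settles all $i>0$. Finally, $\Hom_R(M,N_q)\ne0$ because $N_q$ has nonzero socle.
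\end{proof}

For Proposition \ref{halting} we must simulate a computation while controlling the cycles that arise from meaningless tapes.

A \emph{counter program} acts on counters $c_1,\dots,c_s\in\mathbb N$. It has finitely many instructions, each of the form: \emph{if $c_i>0$, move one unit from $c_i$ to $c_j$ and go to $p$; otherwise go to $p'$.} Here $i\ne j$, and each of $p$, $p'$ is an instruction or ``stop''. The \emph{total} $c_1+\dots+c_s$ never changes. A run is \emph{periodic} if it returns to the same instruction with the same counter values.

\begin{lemma}\label{simulation}
From a counter program with $s$ counters one can effectively construct an automaton with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item Every cycle has drift $0$, $1$ or $-1$.
\item There is a cycle of drift $0$ on $n$ cells if and only if the program has a periodic run of total $n-3s-1$.
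\end{enumerate}
\end{lemma}

\begin{proof}
Call a cell containing $1$ a \emph{marker}. We encode the counter values by the circular word
\[
1\;1\,0^{c_1+2}\;1\,0^{c_2+2}\cdots1\,0^{c_s+2},
\]
which has $s+1$ markers and length $c_1+\dots+c_s+3s+1$.

The automaton uses three kinds of operation. It can inspect up to three cells on either side of a marker. It can exchange a marker with an adjacent zero. It can also go to the next marker in a given direction, by means of a \emph{search state} $h$ with $\delta(h,0)=(h,0)$.

To each instruction $p$ we assign a routine with initial state $h_p\in H_+$. The routine stops unless the first cell it enters is a marker, which we call $P_0$. Let $P_1,P_2,\dots$ be the subsequent markers around the circle, and let $g_i$ be the number of zeros between $P_i$ and $P_{i+1}$. The routine continues as follows, stopping if a check fails.
\begin{enumerate}[\quad(i)]
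\item It checks that $g_0=0$, that $g_1,\dots,g_s\ge2$, and that $g_{s+1}=0$.
\item It moves $P_{s+1}$ one cell to the left, goes back to $P_1$, and checks that the cell to the left of $P_1$ contains $0$. It then returns and undoes the move.
\item It carries out instruction $p$, testing whether $g_i>2$ and, if so, shifting each marker between the $i$th and $j$th blocks of zeros by one cell towards the $i$th block.
\item It retraces its way to the position just left of $P_0$, and enters the initial state of the next instruction, or stops.
\end{enumerate}
Each routine is a finite branching sequence of the three kinds of operation, and we use new states for each operation. Thus every closed path in the graph of states either contains some $h_p$ or stays at one search state.

Suppose that a routine starts on a tape with $m\ge1$ markers. Since $g_m=g_0$, check (i) forces $m\ge s+1$. Check (ii) then succeeds exactly when $P_{s+1}$ and $P_0$ are the same cell, that is, when $m=s+1$. So the checks succeed precisely when the tape, read from $P_0$, encodes counter values. In that case the routine performs its instruction correctly, with net displacement zero.

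It follows that the cycles passing through some $h_p$ are the encodings of the periodic runs of the program, and they have drift $0$. Any other cycle stays in one search state, so its tape is blank. It consists of a single configuration and has drift $\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{halting}}]
Consider the following program with four counters.
\begin{enumerate}[\quad(i)]
\item Empty $c_1$, $c_2$ and $c_4$, one after another, into $c_3$.
\item Run $P$ on $c_1$ and $c_2$. Before each step of $P$, move a unit from $c_3$ to $c_4$. Take the units for increments from $c_3$, and put the units from decrements into $c_4$. Stop if a unit is needed from $c_3$ and $c_3=0$.
\item When $P$ halts, go to (i) if $c_3=0$, and stop otherwise.
\end{enumerate}
The counter $c_3$ increases along every loop inside (i), and decreases along every loop inside (ii). So a periodic run must pass through all of (i), after which the counters are $(0,0,t,0)$, where $t$ is the total. Hence a periodic run of total $t$ exists if and only if $P$ halts and $t=t_P$, where $t_P$ is the number of steps of $P$ plus the number of its increments. Define a second program by going to (i) unconditionally in (iii). It has a periodic run of total $t$ if and only if $P$ halts and $t\ge t_P$.

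Let $N_P$ and $N'_P$ be the modules of the automata that Lemma \ref{simulation} assigns to these programs, with $K=k[\omega]/(\omega^2-\omega-1)$. With respect to the basis $1,\omega$ of $K$, they are given by integer matrices. The equations $\omega(\omega-1)=1$ and $\omega+1=\omega^2$ show that $\omega$, $1-\omega$ and $1+\omega$ are units. So cycles of drift $\pm1$ contribute nothing to the set $\Sigma$ of Lemma \ref{cycles}, while every cycle of drift $0$ does contribute. The proposition follows, with $n=t_P+13$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{overC}}]
We have $T_\gamma\cong k[u]/(u^2)$. Over this ring $d_i$ becomes
\[
u\begin{pmatrix}(-1)^i&\beta^i\gamma\\1&(-1)^i\end{pmatrix}.
\]
The scalar matrix has determinant $1-\beta^i\gamma$. Its rank $r_i$ is thus $1$ if $\beta^i\gamma=1$, and $2$ otherwise. By Lemma \ref{exact}, the space $\Ext^i_C(L_\beta,T_\gamma)$ has dimension $4-r_i-r_{i+1}$.
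\end{proof}

\begin{proof}[Proof of parts {\rm(2)} and {\rm(3)} of the main theorem]
The stated properties of $C$ were checked in \ref{ringC}. The implication (a)$\Rightarrow$(b) is Corollary \ref{AB}, and (b)$\Rightarrow$(c) is clear. If (a) fails, then $k$ contains a nonzero element $\beta$ of infinite multiplicative order. For $q>0$ and $\gamma=\beta^{-q}$, Proposition \ref{overC} shows that $\Ext^i_C(L_\beta,T_\gamma)$ is nonzero for $i=q$ and zero for $i>q$. So (c) fails.

For (3), let $s>2$ be prime to the characteristic of $k$ when that is positive. Choose a finite extension $k'$ of $k$ that contains an element $\beta$ of order $s$. Form $L_\beta$ over $C'=C\otimes_kk'$, and regard it as a $C$-module. The ring $C'$ is free over $C$, and $\Hom_C(C',T_1)\cong T_1\otimes_kk'$ as $C'$-modules. Hence
\[
\Ext^i_C(L_\beta,T_1)\cong\Ext^i_{C'}(L_\beta,T_1\otimes_kk').
\]
By Proposition \ref{overC} over $k'$, for $i>0$ this is nonzero exactly when $i\equiv0,-1\pmod s$. Thus $s-2$ consecutive groups vanish between two nonzero ones, and $s$ can be taken arbitrarily large.
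\end{proof}

\section{Consequences for classes of Gorenstein rings}\label{classes}

We recall the conditions on a Gorenstein local ring $A$ that are compared in \cite[\S4]{JS}. In each of them $X$ and $Y$ range over all $A$-modules.

\begin{itemize}
\item[$\gap$] The number of consecutive vanishing groups $\Ext^i_A(X,Y)$ between two nonzero ones is bounded independently of $X$ and $Y$.
\item[$\ab$] If $\Ext^i_A(X,Y)=0$ for $i\gg0$, then this holds for all $i>\dim A$.
\item[$\te$] If $\Tor_i^A(X,Y)=0$ for $i\gg0$, then $\Ext^i_A(X,Y)=0$ for $i\gg0$.
\item[$\ee$] If $\Ext^i_A(X,Y)=0$ for $i\gg0$, then $\Ext^i_A(Y,X)=0$ for $i\gg0$.
\end{itemize}
Rings satisfying $\ab$ are called AB rings. Write $\ci$ for the complete intersection property and $\gor$ for the Gorenstein property. It is known from \cite{AB,HJ,JS} that
\[
\ci\Rightarrow\gap\Rightarrow\ab\Rightarrow\ee\Rightarrow\gor\qquad\text{and}\qquad\ci\Rightarrow\te\Rightarrow\ee.
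\]
Neither $\gap$ nor $\te$ implies $\ci$, by \cite{HJ}, and $\gor$ does not imply $\ee$, by \cite{JS2}. Jorgensen and \c Sega \cite[\S4]{JS} ask whether any further implications hold.

\begin{corollary}\label{separate}
Let $k$ be algebraic over a finite field.
\begin{enumerate}[\quad\rm(1)]
\item The ring $C$ satisfies $\ab$, and hence $\ee$, but not $\gap$.
\item The ring $C\otimes_kk(t)$ does not satisfy $\ab$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from parts (2) and (3) of the main theorem. For (2), apply part (2) of the main theorem over the field $k(t)$.
\end{proof}

\begin{remark}
Thus the AB property can be lost under a finitely generated extension of the ground field; compare the conjectures of Nasseh and Yoshino \cite{NY}. By \cite[\S3]{HJ}, a Gorenstein local ring is AB if and only if its quotient by a regular element is. For $k$ as in Corollary \ref{separate}, the ring $C[t]_{(\fm,t)}$ is therefore AB, while its localization $C\otimes_kk(t)$ is not. The first example of an AB ring with a localization that is not AB is due to Lyle and Nasseh \cite{LN}, who use an embedded deformation.
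\end{remark}

\begin{remark}
That $\gap$ does not imply $\te$ can be read off from existing work. Let $A_1$ be the ring of \cite[\S2]{JS} with parameter $\alpha=1$. It fails $\te$, since the computation in \cite[\S3]{JS} of vanishing Tor and nonvanishing Ext is valid for every $\alpha\ne0$. Lyle and Nasseh \cite{LN} show that $A_1\cong Q/(a^2)$, where $a$ is a regular element of a Gorenstein ring $Q$ and $Q/(a)$ has minimal multiplicity. By \cite[\S3]{HJ}, Gorenstein rings of minimal multiplicity satisfy $\gap$, and this condition passes in both directions between a ring and its quotient by a regular element. So $A_1$ satisfies $\gap$.
\end{remark}

\begin{chunk}
Among the six conditions, the implications still undecided are $\te\Rightarrow\gap$, $\te\Rightarrow\ab$ and $\ee\Rightarrow\ab$. The main theorem also leaves the following question:
\[
\text{Is every Gorenstein local ring with finite residue field an AB ring?}
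\]
By Corollary \ref{AB}, an Artinian counterexample must have $\fm^4\ne0$.
\end{chunk}

\end{document}
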